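\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\rmk}{\medskip\noindent{\bf Remark.} }

\title{Sharp Conditions on the Size of a Hole:\\ Towers and Expanding Maps of the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small a hole must be for the theory of absolutely continuous conditionally invariant measures (a.c.c.i.m.) to apply. For towers we replace the usual smallness hypotheses by a necessary and sufficient condition. For a piecewise $C^{1+\alpha}$ expanding map of the interval with SRB measure $\nu$ and Lyapunov exponent $\chi$, and a hole $H$ of small measure with $L$ components, we show that the decisive quantity is $c=\nu(H)\log L/\chi$. If $c<1$, there is an a.c.c.i.m.\ with bounded density and with the escape rate of Lebesgue measure, and it converges to $\nu$ as the hole shrinks. If $c>1$, every orbit may escape in bounded time. For mixing maps, the transfer operator has a spectral gap if $c<1/e$, and need not have one if $c>1/e$.
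\end{abstract}

\section{Introduction}

When a hole is cut in the phase space of a chaotic system, most orbits eventually fall in. Pianigiani and Yorke \cite{PY} asked how fast this happens and how the remaining orbits are distributed. One would also like to know whether that distribution approaches the invariant measure of the closed system as the hole shrinks. Most answers to these questions assume that the hole is small. Our purpose is to find out what ``small'' has to mean.

Let $T$ be a map of a space with reference measure $m$, let $H$ be the hole and let $I$ be its complement. The points which survive until time $n$ form the set $I^n=I^n(H)=\bigcap_{i=0}^nT^{-i}I$. We put
\[
\lambda(H)=\limsup_{n\to\infty}m(I^n)^{1/n},
\]
so that $-\log\lambda(H)$ is the escape rate of $m$. A probability measure $\rho$ on $I$ is {\em conditionally invariant} with eigenvalue $\lambda$ if $\rho(T^{-1}A)=\lambda\rho(A)$ for all Borel $A\subset I$. We always require $\lambda>0$. If $\rho\ll m$, it is called an a.c.c.i.m. Such measures can exist in abundance \cite{DY}, and the ones of interest have a regular density and eigenvalue $\lambda(H)$.

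For expanding maps of the interval, a.c.c.i.m.\ were obtained by bounded variation methods in \cite{BC,LM}, and the spectrum was shown to be stable under small perturbations in \cite{KL}. These results either keep the number of components of the hole bounded or make assumptions on the branches of the open map. Demers \cite{D} brought Young's towers \cite{Y} into the subject. He proved an existence and uniqueness theorem for towers with small holes and applied it to $C^{1+\alpha}$ maps with $|T'|>2$. Bruin, Demers and Melbourne \cite{BDM} added a spectral gap and the convergence of conditional distributions, and the method has since reached billiards and multimodal maps \cite{DWY,DT}. For expanding maps, both \cite{D} and \cite{BDM} require $m(H)\le\mbox{const.}\,d^2$, where $d$ is the length of the shortest interval of monotonicity of the open map. A hole of measure $\ve$ may therefore have $O(\ve^{-1/2})$ components.

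Some restriction on the number of components is necessary. On an alphabet of $K$ letters, the smallest set of words of length $n$ which no infinite sequence avoids has about $K^n/n$ elements \cite{Sch,My}, and holes of arbitrarily small measure which meet every orbit exist for general mixing subshifts \cite{HS}. In the other direction, conditions in the style of the Lov\'asz local lemma guarantee that a subshift is nonempty \cite{Mi} and has large entropy \cite{P}. Pavlov \cite{P} also obtains a unique measure of maximal entropy, under a condition which allows fewer than $K^{n/3}$ forbidden words of length $n$.

We show that a hole of measure $\ve$ may have exponentially many components in $1/\ve$, and we find the exact exponents. The time scale of a hole with $L$ components is $n=\log L/\chi$, the time needed to stretch a typical interval of length $1/L$ to unit size. If $n\ve<1$, a definite proportion of the periodic orbits of period slightly above $n$ miss the hole. From these orbits we build a Markov chain, and concavity of entropy shows that it carries enough mass to make the escape rate $O(\ve)$. The spectral gap comes from a second estimate, which joins a surviving past to a surviving future as soon as $n(1-\lambda(H))<1$.

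Several ingredients have symbolic antecedents. Counting periodic orbits is the classical way to bound unavoidable sets from below. The equation $\tau e^{-\tau}=c$ below is the one-dimensional form of the local lemma bound \cite{Sh,Mi}. Our two main examples use the minimal block in a window, as in \cite{SWA}, and a marker which is not repeated, as in Gilbert's codes \cite{G}.

\subsection{Summary of Main Results}

We describe the results informally here. The first concerns the towers of \cite{D}.
\begin{enumerate}
\item[(1)] A tower with a hole of any size has a regular a.c.c.i.m.\ with eigenvalue at least $e^{-\xi}$ if and only if a certain spectral radius is at least one. It suffices that the total measure of the hole be small, without weights on the levels and without a bound on the nonlinearity.
\end{enumerate}
This is Theorem~\ref{tower}. Its proof is a short inducing argument of a familiar kind (compare \cite{Sa,DT}).

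The main work is in Section~\ref{interval}, which is independent of Section~\ref{towers}. Let $T$ be a piecewise $C^{1+\alpha}$ expanding map with an ergodic absolutely continuous invariant measure (a.c.i.m.) $\nu$ of Lyapunov exponent $\chi$. Consider holes of small measure with $L$ components and $\nu(H)\log L\le c\chi$.
\begin{enumerate}
\item[(2)] If $c<1$, there is an a.c.c.i.m.\ with bounded density and eigenvalue $\lambda(H)\ge1-\mbox{const.}\,\nu(H)$. If $c>1$, there may be no conditionally invariant measure at all.
\item[(3)] If $c<1$ and $\nu$ is the only a.c.i.m., these measures converge to $\nu$ as $\nu(H)\to0$. The densities converge in $L^1$ if also $c\to0$, and need not do so for any fixed $c>0$.
\item[(4)] If $T$ is mixing and $c<1/e$, there is a spectral gap, and the a.c.c.i.m.\ attracts regular positive densities exponentially fast. This can fail for every $c>1/e$. For $c<1/e$ we also find the best constant in the bound for $\lambda(H)$.
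\end{enumerate}
These are Theorems~\ref{existence}, \ref{convergence} and \ref{gap}.

\rmk Nothing is assumed about the position of the hole. How small $\nu(H)$ must be depends on $c$ and on the mixing rate of the closed map, so it is less explicit than in \cite{D}. We do not treat the borderline values $c=1$ and $c=1/e$. Nor do we decide how far beyond $1/e$ uniqueness alone, without a spectral gap, persists.

\section{Towers with Holes of Any Size}
\label{towers}

\subsection{Setting and Statement of Results}

We use the model of \cite{D}. The base is a disjoint union of finitely many closed unit intervals. It has a countable partition $\Z$ (mod 0) into intervals and an integer function $R\ge0$ which is constant on each $\omega\in\Z$. Each $\omega$ is either {\em returning} or {\em escaping}. On a returning $\omega$ we have $R\ge1$, and there is a diffeomorphism $G$ of $\omega$ onto one of the base intervals with
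\[
|G'|\ge\gamma>1,\qquad \Bigl|\frac{G'(x)}{G'(y)}-1\Bigr|\le C|Gx-Gy|^\alpha .
\]
The tower is $\Delta=\{(x,l):0\le l<R(x)\}$ and the hole is $\tilde H=\{(x,R(x)):x\mbox{ escaping}\}$. The tower map $F$ sends $(x,l)$ to $(x,l+1)$, except that $F(x,R(x)-1)=(Gx,0)$ for returning $x$. Thus the Lebesgue measure $m(\tilde H)$ is the total length of the escaping intervals. We fix $\xi>0$ and assume only that
\begin{equation}
\label{tail}
\int e^{\xi'R}\,dm<\infty\quad\mbox{for some }\xi'>\xi .
\end{equation}

Let $D$ be the supremum of $|(G^k)'(x)/(G^k)'(y)|$ over all $k$ and all $x,y$ in the same branch of $G^k$. Then $D\le e^{A_0}$, where $A_0=C/(1-\gamma^{-\alpha})$. We say that $F$ is {\em transitive on components} if, for any two base intervals, a branch of some $G^k$ maps part of the first onto the second. A density $\varphi$ on $\Delta$ is {\em regular} if, for some $A$, we have $\varphi(x,0)\le e^{A|x-y|^\alpha}\varphi(y,0)$ whenever $x,y$ lie in the same $\omega$. The densities in the space $X$ of \cite{D} are regular.

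For $z>0$ and $f$ defined on the base, set
\[
\R_zf(x)=\sum_{Gy=x}\frac{z^{R(y)}f(y)}{|G'(y)|},\qquad
r(z)=\lim_{k\to\infty}|\R_z^k1|_\infty^{1/k}.
\]
Here each inverse branch of $G$ is extended to a closed base interval.

\begin{theorem}
\label{tower}
Assume (\ref{tail}).
\begin{enumerate}
\item[(a)] $F$ has a regular conditionally invariant density with eigenvalue $\lambda\ge e^{-\xi}$ if and only if $r(e^\xi)\ge1$.
\item[(b)] This is the case if $D\,m(\tilde H)\le1-e^{-\xi}$, and then $1-\lambda\le D\,m(\tilde H)$.
\item[(c)] If $F$ is transitive on components, it has at most one regular conditionally invariant density, and this density is bounded away from zero.
\end{enumerate}
\end{theorem}

\rmk Suppose the hole misses the base, let $\tilde H_l$ be its part on level $l$, and put $q=\sum_le^{\xi(l-1)}m(\tilde H_l)\ge m(\tilde H)$. Theorem 2.1 of \cite{D} assumes $a:=\max\{e^{-\xi},(1+C)\gamma^{-\alpha}\}<1$ and $q\le(1-a)^2/(1+C)$. Induction on $k$ then gives $D\le1+C/(1-a)$, so these assumptions imply the one in (b). The condition of \cite{BDM} requires $Dq<1-e^{-\xi}$, which implies it too. The bound on $\lambda$ in (b) is attained when there is one base interval, $G$ is affine and $R\equiv1$.

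\subsection{Proof of Theorem~\ref{tower}}

Let $z=1/\lambda\ge1$. A density $\varphi$ is conditionally invariant with eigenvalue $\lambda$ exactly when $\varphi(x,l)=z^lf(x)$ for a function $f$ on the base with $\R_zf=f$. If $\varphi$ is regular, then $\R_zf$ is integrable and satisfies an inequality of the form $f(x)\le e^{A|x-y|^\alpha}f(y)$ on each entire base interval. So $f$ is continuous, and on each base interval it is either positive or identically zero.

For $z\le e^{\xi'}$ the functions $f_k=\R_z^k1$ are bounded, by (\ref{tail}). They satisfy the same inequality with $A=A_0$, and $|f_k|_\infty\le D\int f_k\,dm$. In particular $r(1)\le1$. The function $r$ is nondecreasing. By H\"older's inequality $u\mapsto r(e^u)$ is convex, so $r$ is continuous on $[1,e^\xi]$.

(a) If $f=\R_zf$ is bounded and nonzero and $z\le e^\xi$, then $r(e^\xi)\ge r(z)\ge1$. Conversely, if $r(e^\xi)\ge1$, choose $z\in[1,e^\xi]$ with $r(z)=1$. By submultiplicativity $|f_k|_\infty\ge1$ for all $k$. For $s>1$ the function $g_s=\sum_{k\ge0}s^{-k}f_k$ satisfies $\R_zg_s=s(g_s-1)$, and $\int g_s\,dm\to\infty$ as $s\downarrow1$. By the Arzel\`a--Ascoli theorem, $g_s/\int g_s\,dm$ has a uniform limit point $f\ne0$, and $\R_zf=f$. The function $z^lf(x)$ is integrable by (\ref{tail}), and we normalize it.

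(b) For $1\le z\le e^\xi$,
\[
\int f_{k+1}\,dm=\int_{\rm returning}z^Rf_k\,dm\ge z\bigl(1-D\,m(\tilde H)\bigr)\int f_k\,dm .
\]
Hence $r(z)\ge z(1-D\,m(\tilde H))$, which gives both claims for the density constructed in (a).

(c) By transitivity $f$ is positive on every base interval, so $\varphi\ge\min f>0$. Let $f=\R_zf$ and $\bar f=\R_{\bar z}\bar f$ come from two regular densities, with $z\le\bar z$. Choose $b>0$ so that $g=\bar f-bf$ is nonnegative and vanishes at some $x_0$. Since
\[
g\ge\R_zg+(\bar z/z-1)\R_z\bar f ,
\]
we get $\bar z=z$. Thus $g=\R_z^kg$, and $g$ vanishes at all preimages of $x_0$. If $x$ is in the base interval of $x_0$, each preimage of $x$ under $G^k$ is within $\gamma^{-k}$ of a zero of $g$. As $\R_z^k1\le f/\min f$, letting $k\to\infty$ gives $g(x)=0$. Every base interval contains a preimage of $x_0$, so the same argument gives $g\equiv0$. \qed

\section{Expanding Maps with Holes: The Sharp Conditions}
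\label{interval}

\subsection{Setting and Statement of Results}

\subsubsection{The closed map}

Let $T$ be a map of $[0,1]$ and let $m$ be Lebesgue measure. We assume that finitely many {\em partition points}, including $0$ and $1$, divide $[0,1]$ into $K$ open intervals, on each of which $T'$ is $\alpha$-H\"older and $|T'|\ge\mu>1$. Here $0<\alpha\le1$. These intervals form the partition $\Z_1$. The elements of $\Z_n=\bigvee_{i<n}T^{-i}\Z_1$ are open intervals, called $n$-cylinders. We fix an ergodic a.c.i.m.\ $d\nu=h\,dm$ and put $\chi=\int\log|T'|\,d\nu$.

The transfer operator is $Pf(x)=\sum_{Ty=x}f(y)/|T'(y)|$. With osc denoting essential oscillation, let
\[
v(f)=\sup_{0<r\le1}r^{-\alpha}\int\mathrm{osc}(f,B_r(x))\,dx,\qquad\|f\|=|f|_\infty+v(f),
\]
and let $V=\{f:\|f\|<\infty\}$. This space contains the piecewise $\alpha$-H\"older functions, and for $\alpha=1$ it is the space of functions of bounded variation. Note that $v(|f|)\le v(f)$ and $v(fg)\le|f|_\infty v(g)+|g|_\infty v(f)$. We use the following results of Keller \cite{K}.
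\begin{enumerate}
\item[(K1)] $V$ is a Banach space whose unit ball is compact in $L^1$. For some $\theta<1$, $\|P^kf\|\le C\theta^k\|f\|+C|f|_1$ for all $k$ and $f$.
\item[(K2)] For some $q\ge1$, $\nu$ is the average of mutually singular probability measures $\nu_0,\dots,\nu_{q-1}$ which have densities in $V$, are permuted cyclically by $T$, and are mixing for $T^q$.
\item[(K3)] If $\nu$ is the only a.c.i.m., then $\|\frac1q\sum_{j=k}^{k+q-1}P^jf-h\int f\,dm\|\le C\theta^k\|f\|$.
\end{enumerate}
We call $T$ {\em mixing} if $\nu$ is the only a.c.i.m.\ and $q=1$.

\subsubsection{The holes}

A hole is a finite union of open subintervals of $[0,1]$. For $c,\ve>0$ let
\[
\HH(c,\ve)=\{H:\ \nu(H)\le\ve\mbox{ and $H$ has at most $e^{c\chi/\ve}$ components}\}.
\]
Put $P_Hf=1_IPf$. A probability density $\psi$ is conditionally invariant with eigenvalue $\lambda$ if and only if $P_H\psi=\lambda\psi$. We call it {\em natural} if $\psi\in V$ and $\lambda=\lambda(H)$. We say that $P_H$ has a {\em spectral gap} if its spectral radius on $V$ is an algebraically simple eigenvalue and the rest of the spectrum lies in a smaller disk.

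\subsubsection{Statement of results}

\begin{theorem}
\label{existence}
\begin{enumerate}
\item[(a)] Let $c<1$. There are $\ve_0,C>0$ such that for $\ve\le\ve_0$, every $H\in\HH(c,\ve)$ has a natural density and
\[
\lambda(H)=\lim_{n\to\infty}m(I^n)^{1/n}\ge1-C\ve .
\]
All natural densities of such holes are bounded by $C$.
\item[(b)] Let $c>1$. For every small $\ve$ there is $H\in\HH(c,\ve)$ such that $I^n$ is empty for some $n$. This hole has no conditionally invariant measure.
\end{enumerate}
\end{theorem}

In particular, the infimum of the $\nu$-measures of unions of $L$ intervals which meet every orbit is $(1+o(1))\chi/\log L$.

\begin{theorem}
\label{convergence}
Suppose that $\nu$ is the only a.c.i.m., and let $c<1$. Let $H_\ve\in\HH(c,\ve)$ have $L_\ve\ge1$ components and a natural density $\psi_\ve$.
\begin{enumerate}
\item[(a)] As $\ve\to0$, $\int_A\psi_\ve\,dm\to\nu(A)$ for every Borel set $A$, and
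\[
|\psi_\ve-h|_1\le C\ve\log(L_\ve/\ve).
\]
\item[(b)] If $T$ is mixing, then however small $c>0$ is, the holes can be chosen so that $\psi_\ve$ does not converge to $h$ in $L^1$.
\end{enumerate}
\end{theorem}

We say that a density $\psi$ is {\em exponentially attracting} if, for every $f\in V$ with $\inf f>0$, the conditional densities $P_H^n(1_If)/|P_H^n(1_If)|_1$ converge to $\psi$ in $L^1$ exponentially fast.

\begin{theorem}
\label{gap}
Let $T$ be mixing.
\begin{enumerate}
\item[(a)] Let $c<1/e$, define $\tau\in(0,1)$ by $\tau e^{-\tau}=c$, and let $M>e^\tau$. If $\ve$ is small enough and $H\in\HH(c,\ve)$, then $\lambda(H)\ge1-M\ve$ and $P_H$ has a spectral gap. The natural density is unique and exponentially attracting.
\item[(b)] The bound on $\lambda(H)$ in (a) is false for every $M<e^\tau$.
\item[(c)] Let $c>1/e$. There are holes in $\HH(c,\ve)$, with $\ve$ arbitrarily small, which have neither an exponentially attracting density nor a spectral gap.
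\end{enumerate}
\end{theorem}

In the proofs, $L\ge1$ is an upper bound for the number of components of the hole. The letters $C$ and $\kappa$ denote positive constants which may change from line to line. They depend on $T$ and on fixed parameters such as $c$, but never on $H$, $L$, $\ve$ or $n$. Changing $H$ by finitely many points affects neither $P_H$ nor $\lambda(H)$, so we treat any finite union of intervals as a hole. Openness matters only at the end of Section~\ref{reduction}.

\subsection{Proof of Theorem~\ref{existence}}

The argument has four parts:
\begin{enumerate}
\item show that a natural density exists once $\lambda(H)$ exceeds a constant $\sigma<1$ which does not depend on $H$;
\item for mixing $T$, bound $\lambda(H)$ from below using periodic orbits;
\item for mixing $T$, construct the hole in (b);
\item remove the mixing assumption.
\end{enumerate}

\subsubsection{A norm adapted to the hole}

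Let $\|f\|_L=|f|_\infty+L^{-\alpha}v(f)$. We consider operators $P_uf=uPf$, where $u$ is a step function with values in $[0,1]$ and at most $2L$ jumps. Both $P$ and $P_H$ are of this form.

\begin{lemma}
\label{LY}
There are $\sigma<1$ and $C$, depending only on $T$, such that for all $k$,
\[
\|P_u^kf\|_L\le C\|f\|_L\qquad\mbox{and}\qquad\|P_u^kf\|_L\le C\sigma^kL^\alpha\|f\|_L+C|f|_1 .
\]
\end{lemma}

\begin{proof}
A step function $g$ with values in $[0,1]$ and $J$ jumps has $v(g)\le\sup_rr^{-\alpha}\min\{1,2Jr\}\le(2J)^\alpha$. Fix $j$ so that $C\theta^j\le1/2$ in (K1). We have $P_u^jf=P^j(gf)$, where $g=\prod_{i=1}^ju\circ T^i$ has at most $CL$ jumps. Hence $v(P_u^jf)\le\frac12v(f)+CL^\alpha|f|_\infty$. Also $|P_u^kf|_\infty\le|f|_\infty|P^k1|_\infty\le C|f|_\infty$ for all $k$. Iterating,
\begin{equation}
\label{ly1}
\|P_u^kf\|_L\le C2^{-k/j}\|f\|_L+C|f|_\infty ,
\end{equation}
which gives the first claim. Since $|P_u^kf|\le P^k|f|$, (K1) also gives $|P_u^kf|_\infty\le C\theta^kL^\alpha\|f\|_L+C|f|_1$. Using this for the first half of the iterates and (\ref{ly1}) for the second half proves the second claim.
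\end{proof}

By Hennion's theorem \cite{H}, the second inequality and the compactness in (K1) imply that the essential spectral radius of $P_u$ is at most $\sigma$.

\begin{proposition}
\label{eigen}
\begin{enumerate}
\item[(a)] If the spectral radius $r$ of $P_u$ exceeds $\sigma$, then $P_u\psi=r\psi$ for some probability density $\psi\in V$.
\item[(b)] For $P_H$ we have $\max\{r,\sigma\}=\max\{\lambda(H),\sigma\}$. If $\lambda(H)>\sigma$, there is a natural density $\psi$, and $m(I^k)\ge\lambda(H)^k/|\psi|_\infty$ for all $k$.
\item[(c)] Let $\sqrt\sigma\le\lambda\le1$, and let $(\psi_i)_{i\in\mathbb Z}$ be a periodic sequence in $V$ with $|\psi_i|_1\le1$ and $P_u\psi_i=\lambda\psi_{i+1}$. Then $\|\psi_i\|_L\le CL^{C(1-\lambda)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) There is an eigenfunction $f$ whose eigenvalue has modulus $r$, and $r^k|f|\le|f|_\infty P_u^k1$. So $(s-P_u)^{-1}1=\sum_ks^{-k-1}P_u^k1$ is unbounded as $s\downarrow r$. It therefore has a pole at $r$, and its leading Laurent coefficient is a nonnegative eigenfunction.

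(b) Since $m(I^k)=\int P_H^k1_I\,dm$, we have $\lambda(H)\le r$. If $r>\sigma$, the density from (a) gives $r^k=\int_{I^k}\psi\,dm\le|\psi|_\infty m(I^k)$.

(c) Let $B=\max_i\|\psi_i\|_L$. Lemma~\ref{LY} gives $B\le C\sigma^{k/2}L^\alpha B+C\lambda^{-k}$. Choose $k\le C(1+\log L)$ so that the first term is at most $B/2$.
\end{proof}

Once we know that $\lambda(H)\ge1-C\ve$ on $\HH(c,\ve)$, the product $(1-\lambda(H))\log L$ is bounded, and the rest of Theorem~\ref{existence}(a) follows from this proposition.

\subsubsection{Estimates on cylinders}

For $Z\in\Z_n$ let $w(Z)=\sup_Z1/|(T^n)'|$, so that $m(Z)\le w(Z)\le\mu^{-n}$. We have the usual distortion bound
\begin{equation}
\label{distortion}
\Bigl|\frac{(T^n)'(x)}{(T^n)'(y)}-1\Bigr|\le C|T^nx-T^ny|^\alpha\qquad(x,y\in Z).
\end{equation}
It implies $\|P^n1_Z\|\le Cw(Z)$. The next two facts are standard, and we include the short proofs.

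\begin{lemma}
\label{cyl}
\begin{enumerate}
\item[(a)] $\sum_{Z\in\Z_n}w(Z)\le C$.
\item[(b)] If $T$ is mixing and $\eta>0$, the $n$-cylinders with $|\log w(Z)+n\chi|>\eta n$ have total length at most $Ce^{-\kappa n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call the sum $W_n$. If $T^nZ$ contains no partition point, then $Z$ is also an $(n+1)$-cylinder. Otherwise it splits into at most $K$ of them. The open intervals $T^nZ$ which contain a given partition point share a neighborhood of it, so by (\ref{distortion}) their weights add up to at most $C|P^n1|_\infty\le C$. Hence $W_{n+1}\le W_n/\mu+C$.

(b) The operators $f\mapsto P(|T'|^tf)$ on $V$ are analytic in $t$. By (K3), for $t$ near $0$ they have a simple dominant eigenvalue $1+t\chi+O(t^2)$. So $\int|(T^n)'|^t\,dm\le Ce^{n(t\chi+Ct^2)}$. Apply Chebyshev's inequality with small $t$ of either sign, and use (\ref{distortion}).
\end{proof}

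\subsubsection{The escape rate}

\begin{proposition}
\label{escape}
Let $T$ be mixing and $c<1$. If $\ve$ is small and $H\in\HH(c,\ve)$, then $\log\lambda(H)\ge-C\ve$.
\end{proposition}

\begin{proof}
Fix $c<c_1<c_2<1$ and put
\[
n=\lceil c_1/\ve\rceil,\qquad N=\lfloor c_2/\ve\rfloor,\qquad L=e^{c\chi/\ve}\le e^{(c/c_1)\chi n}.
\]
Let $Q=\sum_x\delta_x/|(T^N)'(x)|$, the sum being over the fixed points of $T^N$ which lie in $N$-cylinders. Each $N$-cylinder contains at most one of them. The weights are constant along orbits, so $Q$ is $T$-invariant.

\medskip\noindent{\bf Step 1: $Q$ is close to $\nu$ on $n$-cylinders.} We claim that
\begin{equation}
\label{equi}
\sum_{Z\in\Z_n}|Q(Z)-\nu(Z)|\le Ce^{-\kappa n}.
\end{equation}
Let $\mathcal S$ be the set of endpoints of the intervals $T^jW$ with $W\in\Z_j$ and $1\le j\le N$. Each is a one-sided limit of some $T^i$, $i\le N$, at a partition point. So $\mathcal S$ has at most $CN$ elements. Call $Z\in\Z_n$ {\em exceptional} if its closure meets $\mathcal S$. There are at most $CN$ exceptional cylinders. Every $n$-cylinder satisfies $\nu(Z)\le C\mu^{-n}$ and, by Lemma~\ref{cyl}(a),
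\[
Q(Z)\le w(Z)\sum_{W\in\Z_{N-n}}w(W)\le C\mu^{-n}.
\]
So the exceptional cylinders contribute at most $CN\mu^{-n}$ to (\ref{equi}).

Suppose $Z$ is not exceptional and $W\subset Z$ is an $N$-cylinder. Either $T^NW$ contains the closure of $Z$, and then $W$ contains a fixed point of $T^N$, or $T^NW$ misses $Z$, and then it contains none. By (\ref{distortion}),
\[
Q(Z)=(1+O(\mu^{-\alpha n}))\,P^N1_Z(y)\qquad\mbox{for all }y\in Z .
\]
Applying (K3) to $P^n1_Z$ gives $|P^N1_Z-m(Z)h|_\infty\le C\theta^{N-n}w(Z)$. Averaging over $y\in Z$, we obtain
\[
|Q(Z)-\nu(Z)|\le C\mu^{-\alpha n}\nu(Z)+C\theta^{N-n}w(Z).
\]
Since $N-n$ is comparable to $n$, summing over $Z$ proves (\ref{equi}).

\medskip\noindent{\bf Step 2: many periodic orbits survive.} Call an $n$-cylinder {\em bad} if it is exceptional or meets $H$. At most $2L$ cylinders meet $H$ without lying in it. Fix $\beta$ with $c/c_1<\beta<1$. Those of length at most $e^{-\beta\chi n}$ have total length at most $2Le^{-\beta\chi n}\le Ce^{-\kappa n}$. The longer ones have total length at most $Ce^{-\kappa n}$ by Lemma~\ref{cyl}(b). By (\ref{equi}), the bad cylinders have $Q$-measure at most $\ve+Ce^{-\kappa n}$.

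Let $Y$ be the set of atoms of $Q$ whose orbits avoid the bad cylinders. By invariance, for small $\ve$,
\[
p:=Q(Y)\ge1-N\ve-CNe^{-\kappa n}\ge(1-c_2)/2 .
\]
The measure $\bar Q=Q|_Y/p$ is an invariant probability measure.

\medskip\noindent{\bf Step 3: entropy.} Let $\Ent_j$ be the entropy of $\Z_j$ with respect to $\bar Q$, and let $\Lambda=\int\log|T'|\,d\bar Q$. Since $\Z_N$ separates the points of $Y$,
\[
\Ent_N=\int\log\bigl(p\,|(T^N)'|\bigr)\,d\bar Q=N\Lambda+\log p .
\]
On the other hand, Jensen's inequality and Lemma~\ref{cyl}(a) give
\[
\Ent_n-n\Lambda\le\sum_{Z\in\Z_n}\bar Q(Z)\log\frac{w(Z)}{\bar Q(Z)}\le C .
\]
For an invariant measure the increments $\Ent_{j+1}-\Ent_j$ are nonincreasing in $j$. Therefore
\begin{equation}
\label{increment}
\Ent_{n+1}-\Ent_n\ge\frac{\Ent_N-\Ent_n}{N-n}\ge\Lambda-\frac{C-\log p}{N-n}\ge\Lambda-C\ve .
\end{equation}

\medskip\noindent{\bf Step 4: a Markov chain of survivors.} Consider the stationary Markov chain on the $n$-cylinders of positive $\bar Q$-measure, with initial law $\bar Q(Z)$ and transition probabilities $\bar Q(Z\cap T^{-1}Z')/\bar Q(Z)$. None of its states is bad.

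If the transition from $Z$ to $Z'$ is possible, then $TZ\supset Z'$. To see this, write $Z=J\cap T^{-1}Z''$ with $J\in\Z_1$ and $Z''\in\Z_{n-1}$, so that $TZ=TJ\cap Z''$. The cylinder $Z'$ meets $Z''$ and hence lies in it. It meets $TJ$ and is not exceptional, so it lies in $TJ$ as well.

For a path $\omega=(Z_0,\dots,Z_k)$ of probability $p_\omega>0$, the interval $J_\omega=\bigcap_iT^{-i}Z_i$ is therefore mapped by $T^k$ onto $Z_k$, and
\[
\log m(J_\omega)\ge\log m(Z_k)-\sum_{i<k}\sup_{Z_i}\log|T'| .
\]
Each supremum has mean at most $\Lambda+C\mu^{-\alpha n}$. The entropy of the law $(p_\omega)$ is $\Ent_n+k(\Ent_{n+1}-\Ent_n)$. The $J_\omega$ are disjoint subsets of $I^k$, so Jensen's inequality gives
\[
\begin{split}
\log m(I^k)&\ge\sum_\omega p_\omega\log\frac{m(J_\omega)}{p_\omega}\\
&\ge k\bigl(\Ent_{n+1}-\Ent_n-\Lambda-C\mu^{-\alpha n}\bigr)+\min_{Z\in\Z_n}\log m(Z).
\end{split}
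\]
Divide by $k$, let $k\to\infty$ and use (\ref{increment}).
\end{proof}

\subsubsection{A hole which catches every orbit}
\label{trap}

Let $T$ be mixing. A union of $n$-cylinders may have many more than $e^{\chi n}$ components, so we first show how to discard the atypical ones. Fix $\eta>0$, take $k$ large and put $n=k^2$. Let $E$ be the union of the $k$-cylinders with $w(Z)<e^{-(\chi+\eta)k}$. By Lemma~\ref{cyl}, $\nu(E)\le Ce^{-\kappa k}$, and at most $Ce^{(\chi+\eta)k}$ of the $k$-cylinders lie outside $E$. Hence
\[
\Gamma=\bigcap_{i=0}^{k-1}T^{-ik}E^c
\]
consists of at most $C^ke^{(\chi+\eta)n}$ $n$-cylinders, up to a finite set. If a set $A$ meets each $n$-cylinder in an interval, define
\[
H[A]=E\cup(A\cap\Gamma).
\]
For large $k$ this hole has the following properties.
\begin{enumerate}
\item[(i)] It has at most $e^{(\chi+2\eta)n}$ components.
\item[(ii)] $\nu(H[A])\le\nu(A)+o(1/n)$.
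\item[(iii)] $H[A]\subset E\cup A$, and every point of $E\cup A$ enters $H[A]$ in fewer than $n$ steps.
\end{enumerate}

Now order the $k$-cylinders in some way, and let $Z(x)$ be the $k$-cylinder containing $x$. Put
\[
A=\{x:\ Z(x)\le Z(T^jx)\mbox{ for }0\le j\le n-k\}.
\]
This is a union of $n$-cylinders. If $x\notin A$, its orbit reaches a strictly smaller $k$-cylinder within $n$ steps. So almost every orbit enters $A$ within $nK^k$ steps, and by (iii), $m(I^j(H[A]))=0$ for some $j$.

Choose the order uniformly at random. If the cylinders $Z(T^jx)$, $0\le j\le n-k$, are distinct, then $x\in A$ with probability $1/(n-k+1)$. If they are not, then some $y=T^ix$ with $i<n$ satisfies $|T^jy-y|\le\mu^{-k}$ for some $1\le j<n$. On $W\in\Z_j$ the function $T^jy-y$ has derivative of modulus at least $(1-1/\mu)/w(W)$. By Lemma~\ref{cyl}(a), for each $j$ such $y$ have measure at most $C\mu^{-k}$. Consequently, for some order,
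\[
\nu(A)\le\frac1{n-k+1}+Cn^2\mu^{-k}=\frac{1+o(1)}n .
\]

Given $c>1$, take $\eta$ with $(1+\eta)(\chi+2\eta)<c\chi$. For small $\ve$, let $k$ be least with $k^2\ge(1+\eta)/\ve$. Then $H[A]\in\HH(c,\ve)$ by (i) and (ii).

\subsubsection{Maps which are not mixing}
\label{reduction}

Let $\nu_0$ be as in (K2), with density $h_0$. As in \cite{LiY}, the set $\{h_0>0\}$ is a finite union of intervals $X$ (mod 0). Indeed, a real function in $V$ agrees almost everywhere with its lower essential limit, so this set is open mod 0. Let $O$ be the largest open set which it contains mod 0. A component of $O$ which contains no partition point of $T^q$ is mapped by $T^q$ into a longer component. The other components are cut into finitely many pieces, each mapped into a component longer than that piece. So for small $\delta$ the components of length at least $\delta$ form a forward invariant set. By ergodicity they carry $\nu_0$.

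After translating these intervals together and rescaling, $T^q|_X$ becomes a mixing map of the kind we consider. Its a.c.i.m.\ is $\nu_0$ and its Lyapunov exponent is $q\chi$.

If $H\in\HH(c,\ve)$, then $H'=X\cap\bigcup_{j<q}T^{-j}H$ has $\nu_0(H')\le q\ve$ and at most $Ce^{c\chi/\ve}$ components. Given $c<c'<1$, it belongs for small $\ve$ to the class $\HH(c',q\ve)$ of $T^q|_X$. Since $\lambda(H)^q\ge\lambda(H')$, Proposition~\ref{escape} proves (a).

For (b), let $1<c'<c$, and let $H'$ be the hole in the class $\HH(c',q\ve)$ of $T^q|_X$ constructed in Section~\ref{trap}. The construction gives $\nu_0(H')<q\ve$, so $\nu(H')<\ve$. Add to $H'$ the complement of $\bigcup_{j<q}T^{-j}X$, a fixed finite union of intervals of $\nu$-measure zero. The resulting hole $H''$ has $m(I^j(H''))=0$ for some $j$. Finally let $H$ be a small open neighborhood of the closure of $H''$ and of the partition points. Then $H\in\HH(c,\ve)$. By continuity a point of $I^j(H)$ would have a neighborhood in $I^j(H'')$, so $I^j(H)$ is empty. A conditionally invariant measure would give this set mass $\lambda^j>0$. \qed

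\subsection{Proof of Theorem~\ref{convergence}}

(a) If $P_H\psi=\lambda\psi$ for a probability density $\psi$, then $P\psi-\lambda\psi=1_HP\psi$ is nonnegative with integral $1-\lambda$. So $|P\psi-\psi|_1\le2(1-\lambda)$. By Theorem~\ref{existence} the $\psi_\ve$ are uniformly bounded and their eigenvalues tend to $1$. Every weak-$*$ limit point in $L^\infty$ is thus an invariant probability density, and equals $h$. This proves the first claim.

The same inequality and (K3) give, for every $j$,
\begin{equation}
\label{l1}
|\psi-h|_1\le2(j+q)(1-\lambda)+C\theta^jL^\alpha\|\psi\|_L .
\end{equation}
Take $L=L_\ve$, so that $\|\psi_\ve\|_L\le C$ by Proposition~\ref{eigen}(c). The least $j$ with $\theta^jL^\alpha\le\ve$ gives the second claim.

(b) Put $a=c\chi/\log K$. The density $h$ is bounded away from zero on some interval. For large $n$ choose a subinterval $B$ with $\nu(B)=a/n$. Then $H=T^{-n}B\in\HH(c,a/n)$. Let $S=\sum_{j<n}1_B\circ T^j$. A conditionally invariant measure $\rho$ gives no mass to $\{S>0\}$, since $\lambda^{n-j}\rho(T^{-j}B)\le\rho(H)=0$. By (K3),
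\[
\nu(B\cap T^{-j}B)=\int_BP^j(h1_B)\,dm\le\nu(B)^2+C\theta^j\nu(B).
\]
Hence $\int S\,d\nu=a$ and $\int S^2\,d\nu\le a^2+Ca$. By the Cauchy--Schwarz inequality, $|\psi-h|_1\ge\nu(S>0)\ge a/(a+C)$ for every conditionally invariant density $\psi$. \qed

\subsection{Proof of Theorem~\ref{gap}}

From now on $T$ is mixing. We proceed as follows:
\begin{enumerate}
\item show that $P^n$ equidistributes functions of bounded $\|\cdot\|_L$ norm once $n$ passes $\log L/\chi$;
\item deduce the sharp bound on $\lambda(H)$;
\item show that there is a spectral gap when $(1-\lambda(H))\log L$ is below $\chi$;
\item construct a family of holes showing that both results are optimal.
\end{enumerate}

\subsubsection{Equidistribution}

\begin{lemma}
\label{cutoff}
Let $\beta<1$. If $\log L\le\beta\chi n$, then $|P^nf-h\int f\,dm|_1\le Ce^{-\kappa n}\|f\|_L$.
\end{lemma}

\begin{proof}
Fix $\beta<\beta_1<\beta_2<1$, and put $r=e^{-\beta_1\chi n}$ and $k=\lceil\beta_2n\rceil$. Let $\bar f$ be obtained by averaging $f$ over each $k$-cylinder. By Lemma~\ref{cyl}(b), the $k$-cylinders longer than $r$ have total length at most $Ce^{-\kappa n}$. Since $r^\alpha v(f)\le(rL)^\alpha\|f\|_L$,
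\[
|f-\bar f|_1\le r^\alpha v(f)+Ce^{-\kappa n}|f|_\infty\le Ce^{-\kappa n}\|f\|_L .
\]
Moreover $\|P^k\bar f\|\le|f|_\infty\sum_{Z\in\Z_k}\|P^k1_Z\|\le C|f|_\infty$. Apply (K3) to $P^k\bar f$ for the remaining $n-k$ iterates.
\end{proof}

\subsubsection{The bound on the eigenvalue}

Let $c<1/e$ and $M>e^\tau=\tau/c$. Choose $t<1$ and $c_1$ with $c<c_1<te^{-t}$ and $t/c_1\le M$. Put $n=\lceil c_1/\ve\rceil$ and $L=e^{c\chi/\ve}$, so that Lemma~\ref{cutoff} applies with $\beta=c/c_1$.

For $0\le s\le1$ let $r(s)$ be the spectral radius of $P_u$ with $u=1-s1_H$. These operators are norm continuous in $s$ and have discrete spectrum outside the disk of radius $\sigma$. So $\max\{r(s),\sigma\}$ is continuous, and $r(0)=1$.

Suppose that $r(s)=r:=1-t/n$ for some $s$. Proposition~\ref{eigen} gives a density $\psi$ with $P_u\psi=r\psi$ and $\|\psi\|_L\le C$. Since $r^{n-1}\psi\le P^{n-1}\psi$,
\[
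r^{n-1}(1-r)=r^{n-1}s\int_HP\psi\,dm\le\int_HP^n\psi\,dm\le\ve+Ce^{-\kappa n}.
\]
Multiplying by $n$ gives $te^{-t}\le c_1+o(1)$, which is false for small $\ve$. Therefore
\begin{equation}
\label{lip}
\lambda(H)=r(1)>1-t/n\ge1-M\ve .
\end{equation}

\subsubsection{The spectral gap}

\begin{proposition}
\label{criterion}
Let $s<1$. If $\delta>0$ is small enough, $\lambda(H)\ge1-\delta$ and $\delta\log L\le s\chi$, then $P_H$ has a spectral gap.
\end{proposition}

Fix $s<t<1$ and $s/t<\beta<1$, and put $n=\lfloor t/\delta\rfloor$ and $\lambda=\lambda(H)$. For small $\delta$ we have
\[
\lambda\ge1-t/n,\qquad\log L\le\beta\chi n .
\]
The proposition rests on the following lemma, stated under these assumptions.

\begin{lemma}
\label{pairing}
Let $(\psi_i)_{i\in\mathbb Z}$ be a periodic sequence of nonnegative functions in $V$ with
\[
P_H\psi_i=\lambda\psi_{i+1},\qquad|\psi_i|_1\le1,\qquad|\psi_0|_1\ge\lambda .
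\]
Let $(\ell_j)_{j\in\mathbb Z}$ be a periodic sequence of nonzero positive functionals on $V$ with
\[
\ell_{j+1}\circ P_H=\lambda\ell_j,\qquad\ell_j(h)\le\ell_0(h).
\]
If $n$ is large enough, depending only on $T$, $t$ and $\beta$, then $\ell_0(\psi_0)>0$.
\end{lemma}

\begin{proof}
Let $B=\max_j\ell_j(1)>0$. By positivity and (K3), for every $k$,
\[
|\ell_j(f)|\le\lambda^{-k}\ell_{j+k}(P^k|f|)\le\lambda^{-k}\bigl(\ell_0(h)|f|_1+C\theta^kB\|f\|\bigr).
\]
Taking $f=1$ and a large fixed $k$ gives $B\le4\ell_0(h)$. So we may normalize $\ell_0(h)=1$. Next take for $k$ a fixed multiple of $n$ such that $\theta^kL^\alpha\le e^{-n}$. Then $\lambda^{-k}\le C$, and $|\ell_j(f)|\le C|f|_1+Ce^{-n}\|f\|_L$. Together with Lemmas~\ref{LY} and \ref{cutoff}, this gives
\begin{equation}
\label{factor}
\Bigl|\ell_j(P^nf)-\ell_j(h)\int f\,dm\Bigr|\le Ce^{-\kappa n}\|f\|_L .
\end{equation}

Put $a_i=|\psi_i|_1$ and $f_j=1_HP\psi_{j-1-n}$. Then $f_j\ge0$ and $\int f_j\,dm=a_{j-1-n}-\lambda a_{j-n}$. By Proposition~\ref{eigen}(c) and Lemma~\ref{LY}, $\|\psi_i\|_L\le C$ and $\|f_j\|_L\le C$. Splitting according to the first visit to the hole, we have
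\[
\lambda^n\psi_0=P_H^n\psi_{-n}=P^n\psi_{-n}-\sum_{j=1}^n\lambda^{j-1}P^{n-j}f_j .
\]
The $j$th term has had only $n-j$ steps in which to equidistribute. We borrow the other $j$ steps from the functional:
\[
\lambda^j\ell_0(P^{n-j}f_j)=\ell_j(P_H^jP^{n-j}f_j)\le\ell_j(P^nf_j)\le\int f_j\,dm+Ce^{-\kappa n}.
\]
Applying (\ref{factor}) to $\psi_{-n}$ as well, we find
\[
\begin{split}
\lambda^n\ell_0(\psi_0)&\ge a_{-n}-\sum_{j=1}^n\bigl(\lambda^{-1}a_{j-1-n}-a_{j-n}\bigr)-Cne^{-\kappa n}\\
&=a_0-(\lambda^{-1}-1)\sum_{i=-n}^{-1}a_i-Cne^{-\kappa n}\ \ge\ \lambda-t/\lambda-Cne^{-\kappa n}.
\end{split}
\]
The last expression tends to $1-t>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
By Proposition~\ref{eigen}, $\lambda$ is the spectral radius of $P_H$ and a pole of the resolvent. The leading Laurent coefficient $\Pi_0$ is a nonzero positive operator with $P_H\Pi_0=\Pi_0P_H=\lambda\Pi_0$. If the pole were not simple, we would have $\Pi_0^2=0$. This contradicts Lemma~\ref{pairing} for the constant sequences $\psi_i=\Pi_01/|\Pi_01|_1$ and $\ell_j(f)=\int\Pi_0f\,dm$. So the pole is simple. Since $|(z-P_H)^{-1}f|\le(|z|-P_H)^{-1}|f|$ for $|z|>\lambda$, all poles of modulus $\lambda$ are simple.

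Let $\mathcal A=P_H/\lambda$, and let $\Pi$ be the spectral projection for its eigenvalues of modulus one. Choose $k_j\to\infty$ with $\zeta^{k_j}\to1$ for all these eigenvalues $\zeta$. Then $\mathcal A^{k_j}\to\Pi$, so $\Pi$ is positive. The real functions in its range form a finite-dimensional Archimedean vector lattice, in which the supremum of $f$ and $g$ is $\Pi\max\{f,g\}$. Every such lattice is isomorphic to some $\mathbb R^d$ with the coordinatewise order \cite[Chapter II]{Scha}. Thus $\Pi f=\sum_{i=1}^de_i^*(f)e_i$, where the $e_i\ge0$ span the extreme rays of the positive cone of the range, and the dual functionals $e_i^*$ are positive on $V$.

On this range both $\mathcal A$ and $\mathcal A^{-1}=\lim\mathcal A^{k_j-1}$ are positive, so $\mathcal A$ permutes the extreme rays. Its eigenvalues there have modulus one, so after rescaling $\mathcal Ae_i=e_{\pi(i)}$ for a permutation $\pi$. Then $e^*_{\pi(i)}\circ P_H=\lambda e_i^*$.

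Choose $i$ with $e_i^*(h)$ maximal and let $\ell_j=e^*_{\pi^j(i)}$. In any cycle of $\pi$, let $e_l$ have the largest integral. Its predecessor satisfies $|e_{\pi^{-1}(l)}|_1\ge\lambda|e_l|_1$, because $P_H$ does not increase integrals. Lemma~\ref{pairing} therefore applies with $\psi_0=e_l/|e_l|_1$ and also with $\psi_0=e_{\pi^{-1}(l)}/|e_l|_1$. It gives $l=\pi^{-1}(l)=i$. Hence $\pi$ has a single cycle, of length one, and $d=1$.
\end{proof}

We can now finish part (a). By (\ref{lip}) with $M=e$, Proposition~\ref{criterion} applies with $\delta=e\ve$ and $s=ec<1$. So the natural density $\psi$ is unique, and $\lambda^{-j}P_H^jg\to\ell(g)\psi$ exponentially fast for $g\in V$, where $\ell$ is a positive functional with $\ell(\psi)=1$. If $\inf f>0$, then $1_If$ dominates a positive multiple of $\psi$, so $\ell(1_If)>0$. Thus $\psi$ is exponentially attracting.

\subsubsection{Optimality}

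We return to the notation $\eta$, $n=k^2$, $E$ and $H[A]$ of Section~\ref{trap}. We take $\eta$ small and then $n$ large. For $0\le b\le1$ put
\[
B=(0,b),\qquad U=\bigcup_{j=0}^{n-1}T^{-j}B,\qquad A=U\setminus T^{-1}U=B\cap\bigcap_{j=1}^nT^{-j}B^c .
\]
The set $A$ meets each $n$-cylinder in an interval. Let $H_b=H[A]$. This hole prevents long-lived orbits from passing from $U$ to $U^c$. We shall choose $b$ so that the two sides leak at the same rate.

\medskip\noindent{\bf The two escape rates.} Let
\[
\lambda_1(b)=\max\{\lambda(E\cup U),\sigma\},\qquad\lambda_2(b)=\max\{\lambda(E\cup U^c),\sigma\}.
\]
We use the following form of the theorem of Keller and Liverani \cite{KL}. If a family of $L^1$-contractions satisfies the inequalities of Lemma~\ref{LY} with a fixed $L$, and is continuous as a family of operators from $V$ to $L^1$, then its spectrum outside the disk of radius $\sigma$ varies continuously. For fixed $n$ this applies to our holes, since $|(P_H-P_{H'})f|_1\le Cm(H\triangle H')\|f\|$. By Proposition~\ref{eigen}(b), $\lambda_1$ and $\lambda_2$ are continuous.

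We claim that
\begin{equation}
\label{max}
\max\{\lambda(H_b),\sigma\}=\max\{\lambda_1(b),\lambda_2(b)\}.
\end{equation}
By property (iii), $\lambda(H_b)=\lambda(E\cup A)$. Both $I^j(E\cup U)$ and $I^{j+1}(E\cup U^c)$ lie in $I^j(E\cup A)$, which gives one inequality. Conversely, an orbit in $I^j(E\cup A)$ spends its first $i$ steps in $U^c$ and the rest in $U$, for some $i$. For $1\le i\le j$ these orbits have measure at most $C|P_{E\cup U}^{i-1}1|_\infty\,m(I^{j-i}(E\cup U^c))$. Summing over $i$ and using Proposition~\ref{eigen}(b) gives the other inequality.

\medskip\noindent{\bf The measure of the hole.} Put $t=t(b)=n(1-\lambda_1(b))$. We claim that, uniformly over $b$ with $t(b)\le2$,
\begin{equation}
\label{measure}
n\,\nu(H_b)\le te^{-t}+o(1).
\end{equation}
The hole $E\cup B$ has at most $K^k+1$ components, and $\lambda(E\cup B)=\lambda(E\cup U)=1-t/n$. By Proposition~\ref{eigen} and (\ref{l1}) with $j=\lceil n^{3/4}\rceil$, it has a natural density within $o(1)$ of $h$ in $L^1$. As $n\nu(E)\to0$, it follows that
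\[
u_j:=\nu(I^j(B))=e^{-tj/n}+o(1)\qquad(0\le j\le n).
\]
By invariance $u_{j-1}-u_j=\nu(B\cap T^{-1}I^{j-1}(B))$. This is nonincreasing in $j$ and equals $\nu(A)$ when $j=n$. So $j\nu(A)\le u_{n-j}-u_n$. Taking $j=\lfloor\delta n\rfloor$ gives $n\nu(A)\le e^{-t}(e^{\delta t}-1)/\delta+o(1)$. Letting $\delta\to0$ and using (ii) proves (\ref{measure}).

\medskip\noindent{\bf The rates cross.} Since $E\in\HH(1/2,n^{-2})$, Theorem~\ref{existence} gives $t(0)=o(1)$. Also $t(1)=n(1-\sigma)$. Let $b_2$ be the first parameter with $t(b_2)=2$. As $2e^{-2}<0.28$, property (i) and (\ref{measure}) give $H_{b_2}\in\HH(0.3,\,0.28/n)$. By part (a), $\lambda(H_{b_2})>1-1/n>\lambda_1(b_2)$, so $\lambda_2(b_2)>\lambda_1(b_2)$ by (\ref{max}). On the other hand $\lambda_2(0)=\sigma<\lambda_1(0)$. There is therefore a first $b_*\in(0,b_2)$ with $\lambda_1(b_*)=\lambda_2(b_*)$. At this parameter
\[
\lambda(E\cup U)=\lambda(E\cup U^c)=\lambda(H_{b_*})=:\lambda>\sigma .
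\]

\medskip\noindent{\bf Proof of (c).} Let $c>1/e$ and $H=H_{b_*}$. Since $te^{-t}\le1/e$, we have $H\in\HH(c,\ve)$ with $\ve=(1/e+\eta)/n$. Suppose that $\psi$ is exponentially attracting, and let $f\in V$ with $\inf f>0$. The ratios $|P_H^{j+1}(1_If)|_1/|P_H^j(1_If)|_1$ converge exponentially fast to $|P_H\psi|_1$, and the case $f=1$ shows that this limit is $\lambda$. So $\lambda^{-j}P_H^j(1_If)$ converges in $L^1$ to a multiple of $\psi$. By linearity,
\[
\lambda^{-j}P_H^j1_I\to a\psi,\qquad\lambda^{-j}P_H^j1_{I\cap U}\to a'\psi
\]
for some constants $a,a'$. Let $Y=U^c\cap I^n$. We have
\[
\begin{split}
\int P_H^j1_{I\cap U}\,dm&\ge m(I^{j+1}(E\cup U^c)),\\
\int_YP_H^j1_I\,dm&\ge m(I^{j+n}(E\cup U)).
\end{split}
\]
By Proposition~\ref{eigen}(b), both right sides are at least a positive multiple of $\lambda^j$. Hence $a'>0$ and $\int_Y\psi\,dm>0$. But
\[
\int_YP_H^j1_{I\cap U}\,dm=m(U\cap T^{-j}U^c\cap I^{j+n})=0
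\]
for all $j$, because an orbit which passes from $U$ to $U^c$ visits $A$ and enters $H$ within $n$ further steps. This is a contradiction. We saw that a spectral gap yields an exponentially attracting density, so there is no spectral gap either.

\medskip\noindent{\bf Proof of (b).} Let $c<1/e$ and $M<e^\tau$. Choose $t_0\in(0,\tau)$ with $e^{t_0}>M$. If $t(b_*)\le t_0$, then (i) and Proposition~\ref{criterion} with $\delta=t_0/n$ would give a spectral gap for $H_{b_*}$. So $t(b_*)>t_0$, and $t(b)=t_0$ for some $b<b_*$. There $\lambda_1>\lambda_2$, so $\lambda(H_b)=1-t_0/n$ by (\ref{max}). Put $\ve=(t_0e^{-t_0}+\eta)/n$. For small $\eta$, property (i) and (\ref{measure}) give $H_b\in\HH(c,\ve)$, while $1-\lambda(H_b)>M\ve$. \qed

\begin{thebibliography}{99}

\bibitem{BC} H. van den Bedem and N. Chernov, Expanding maps of an interval with holes, {\em Ergodic Theory Dynam. Systems} 22 (2002).

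\bibitem{BDM} H. Bruin, M. Demers and I. Melbourne, Existence and convergence properties of physical measures for certain dynamical systems with holes, {\em Ergodic Theory Dynam. Systems} 30 (2010); arXiv:0705.4271.

\bibitem{D} M. F. Demers, Markov extensions for dynamical systems with holes: an application to expanding maps of the interval, {\em Israel J. Math.} 146 (2005); arXiv:math/0404255.

\bibitem{DT} M. Demers and M. Todd, Equilibrium states, pressure and escape for multimodal maps with holes, {\em Israel J. Math.} 221 (2017); arXiv:1402.4278.

\bibitem{DWY} M. Demers, P. Wright and L.-S. Young, Escape rates and physically relevant measures for billiards with small holes, {\em Comm. Math. Phys.} 294 (2010); arXiv:0904.1135.

\bibitem{DY} M. F. Demers and L.-S. Young, Escape rates and conditionally invariant measures, {\em Nonlinearity} 19 (2006), 377--397.

\bibitem{G} E. N. Gilbert, Synchronization of binary messages, {\em IRE Trans. Inform. Theory} 6 (1960).

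\bibitem{HS} K. G. Hare and N. Sidorov, Open maps: small and large holes with unusual properties, {\em Discrete Contin. Dyn. Syst.} 38 (2018); arXiv:1710.06491.

\bibitem{H} H. Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, {\em Proc. Amer. Math. Soc.} 118 (1993).

\bibitem{K} G. Keller, Generalized bounded variation and applications to piecewise monotonic transformations, {\em Z. Wahrsch. Verw. Gebiete} 69 (1985), 461--478.

\bibitem{KL} G. Keller and C. Liverani, Stability of the spectrum for transfer operators, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 28 (1999).

\bibitem{LiY} T.-Y. Li and J. A. Yorke, Ergodic transformations from an interval into itself, {\em Trans. Amer. Math. Soc.} 235 (1978).

\bibitem{LM} C. Liverani and V. Maume-Deschamps, Lasota--Yorke maps with holes: conditionally invariant probability measures and invariant probability measures on the survivor set, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 385--412.

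\bibitem{Mi} J. S. Miller, Two notes on subshifts, {\em Proc. Amer. Math. Soc.} 140 (2012).

\bibitem{My} J. Mykkeltveit, A proof of Golomb's conjecture for the de Bruijn graph, {\em J. Combin. Theory Ser. B} 13 (1972).

\bibitem{P} R. Pavlov, On subshifts with slow forbidden word growth, arXiv:1912.06315.

\bibitem{PY} G. Pianigiani and J. A. Yorke, Expanding maps on sets which are almost invariant: decay and chaos, {\em Trans. Amer. Math. Soc.} 252 (1979).

\bibitem{Sa} O. Sarig, Phase transitions for countable Markov shifts, {\em Comm. Math. Phys.} 217 (2001).

\bibitem{Scha} H. H. Schaefer, {\em Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{SWA} S. Schleimer, D. S. Wilkerson and A. Aiken, Winnowing: local algorithms for document fingerprinting, {\em Proc. ACM SIGMOD} (2003).

\bibitem{Sch} M.-P. Sch\"utzenberger, On the synchronizing properties of certain prefix codes, {\em Information and Control} 7 (1964).

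\bibitem{Sh} J. B. Shearer, On a problem of Spencer, {\em Combinatorica} 5 (1985).

\bibitem{Y} L.-S. Young, Statistical properties of dynamical systems with some hyperbolicity, {\em Ann. of Math.} 147 (1998).

\end{thebibliography}

\end{document}
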